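\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}

\title{\bf On real analytic geodesics\\ in the space of K\"ahler potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Deleporte and Zelditch have conjectured that in a Banach space of real analytic K\"ahler potentials there is an open dense set of pairs that no geodesic with a prescribed radius of analyticity connects. We show that this is false on the Riemann sphere, and true on every other connected compact K\"ahler manifold.
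\end{abstract}

\section{Introduction}

Fix a connected compact complex manifold $X$ of dimension $n\ge1$ and a real analytic K\"ahler form $\omega_0$ on $X$. The geodesics of Mabuchi's metric \cite{Ma} on
$$
\cH=\{u\in C^\infty(X)\colon \omega_0+i\partial\bar\partial u>0\}
$$
are the curves $[0,1]\ni t\mapsto u_t\in\cH$ that solve
\begin{equation}\label{geo}
\ddot\rho=\sum_{j,k}\rho^{kj}\,\dot\rho_{z_j}\dot\rho_{\bar z_k}.
\end{equation}
Here $\rho=\rho_t$ is the sum of $u_t$ and a local potential of $\omega_0$, and $(\rho^{kj})$ is the inverse of $(\rho_{z_j\bar z_k})$. Any two potentials are joined by a weak solution of class $C^{1,1}$ \cite{Ch,CTW}, but not always by a smooth one \cite{LV,Da}. Nearby potentials are joined by geodesics of finite smoothness \cite{CFH}. Yet on a flat torus Hu has found analytic potentials, arbitrarily close to $0$, that no smooth geodesic connects with $0$, see \cite{Hu}. Deleporte and Zelditch predicted that analytic geodesics between analytic endpoints are always exceptional.

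To state their conjecture, call a Banach space $E$ of real analytic functions $X\to\bR$ an \emph{analytic function space} if the inclusion $E\subset C(X)$ is continuous. The basic example is the space $A(U)$ of functions with a bounded holomorphic extension to a \emph{tube} $U$, that is, to a connected neighborhood of the diagonal $X\subset X\times\bar X$. We call $E$ \emph{rich} if it contains a unital algebra $\cA$ whose differentials span all cotangent spaces of $X$. By Grauert's embedding theorem $A(U)$ is rich when $U$ is thin. The spaces in \cite{DZ} contain all functions with a certain radius of analyticity; richness is all we shall use of this. A \emph{geodesic in $E'$} is a geodesic that is a $C^2$ curve in the Banach space $E'$.

\begin{conj}[{\cite[Conjecture 1]{DZ}}]\label{conj}
If $E,E'$ are rich analytic function spaces, then there is an open dense subset of $(E\cap\cH)^2$ in which no pair is joined by a geodesic in $E'$.
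\end{conj}

In this paper we decide the conjecture for all $X$.

\begin{thm}\label{main}
If $X$ is not the Riemann sphere, then Conjecture \ref{conj} is true. In particular, if $E$ is rich, the pairs in $(E\cap\cH)^2$ that a real analytic geodesic connects form a meager set.
\end{thm}

\begin{thm}\label{sphere}
Let $X=\bP_1$, $\omega_0=i\partial\bar\partial\log(1+|z|^2)$, and
$$
u^\lambda=\log\frac{1+\lambda|z|^2}{1+|z|^2}.
$$
For every sufficiently thin tube $U$ there is a tube $U'$ such that, if $\lambda>1$ is close to $1$, all pairs in a neighborhood of $(0,u^\lambda)\in A(U)^2$ are joined by geodesics in $A(U')$. Hence Conjecture \ref{conj} is false on $\bP_1$.
\end{thm}

An analytic potential determines an antiholomorphic reflection of the complexification of $X$. This reflection underlies the complex Legendre duality of \cite{Se,BCKR}, which Lempert used to reflect solutions of the Monge--Amp\`ere equation across an analytic boundary \cite{L}. Two analytic potentials give two reflections, whose product $F$ is a holomorphic symplectic map. An analytic geodesic between them embeds $F$ in a Hamiltonian flow. Deleporte and Zelditch based their conjecture on the expectation that such an embedding is rare.

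On the sphere $F$ can have just two fixed points, both hyperbolic, and then a semiglobal version of Moser's normal form \cite{Mo1} does produce the flow. On other Riemann surfaces there is a fixed point with multipliers on the unit circle. Resonances there are behind Hu's examples, and we turn them into an open condition by means of nearby periodic points. When $n\ge2$ all multipliers may be positive, and resonances of this kind need not occur. Instead, we find resonances on complex invariant curves near a fixed point, and test them with an integral in the manner of Poincar\'e \cite{P} and Melnikov. The quotient of such a curve by $F$ is an elliptic curve; resonant elliptic curves appear in Arnold's work \cite{A}.

Since the conjecture puts no bound on the norm of the geodesic in $E'$, we cannot pass to limits of geodesics, and the obstructions must be expressed through $F$ alone. They concern analyticity only. We do not address the further prediction in \cite{DZ}, on geodesics of Gevrey class.

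\section{The product of two reflections}

Every analytic function space $E$ is continuously included in some $A(U)$. Indeed, let $U_k$ be a basis of tubes. The sets of $f\in E$ that extend to $U_k$ with $|f|\le k$ are closed, convex and symmetric, and they cover $E$; so Baire's theorem applies.

Local coordinates $z$ on $X$ induce coordinates $(z,w)$ on $X\times\bar X$. The diagonal $w=\bar z$ is the fixed set of $c(z,w)=(\bar w,\bar z)$. We identify analytic functions on $X$ with their holomorphic extensions, so that \eqref{geo} holds with $w$ in place of $\bar z$. For a holomorphic function $\rho$ put
$$
\Omega_\rho=\sum_{j,k}\rho_{z_jw_k}\,dz_j\wedge dw_k=-d(\rho_z\,dz)=d(\rho_w\,dw).
$$
Given $\rho_0,\rho_1$ with $\Omega_{\rho_0},\Omega_{\rho_1}$ nondegenerate, define $\Phi(z,w)=(z,w')$ and $\Psi(z,w)=(z',w)$ by
\begin{equation}\label{PhiPsi}
\partial_z\rho_1\circ\Phi=\partial_z\rho_0,\qquad \partial_w\rho_1\circ\Psi=\partial_w\rho_0,\qquad\text{and let}\quad F=\Psi^{-1}\circ\Phi.
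\end{equation}
We solve these equations in two situations: near a critical point $o$ of $\rho_1-\rho_0$, with $\Phi(o)=\Psi(o)=o$; and near the identity, when $\rho_1$ is close to $\rho_0$. In either case the solutions persist under small changes of $\rho_0,\rho_1$, and depend on them holomorphically. For a pair $(u_0,u_1)$ of analytic K\"ahler potentials they do not depend on the coordinates, nor on the local potential of $\omega_0$.

Write $\Omega=\Omega_{\rho_0}$. Both $\Phi$ and $\Psi$ pull $\Omega_{\rho_1}$ back to $\Omega$, whence $F^*\Omega=\Omega$. If $\rho_0,\rho_1$ are real on the diagonal, then $\Psi=c\Phi c$. Thus $F=c\circ(\Phi^{-1}c\Phi)$ is a product of two reflections, and $cFc=F^{-1}$. We define $\sgrad f$ by $\iota_{\sgrad f}\Omega=df$. Since $i\Omega$ restricts to the K\"ahler form of $u_0$, for $f$ real on $X$ this field is $i$ times the extension of the usual Hamiltonian field.

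The next lemma is a form of the known link between geodesics and Hamiltonian flows in imaginary time \cite{Se,Do,DZ}.

\begin{lem}\label{flow}
Let $\Phi_t,\Psi_t,F_t$ be the maps of the pair $(\rho_0,\tilde\rho_t)$, where $\tilde\rho_t$ is a $C^1$ family. Then
\begin{equation}\label{variation}
\partial_tF_t=\sgrad(\partial_t\tilde\rho_t\circ\Psi_t)\circ F_t.
\end{equation}
If $\tilde\rho_t$ solves \eqref{geo}, starts at $\rho_0$, and has initial velocity $\xi$, then $F_t=\exp(t\sgrad\xi)$.
\end{lem}
\begin{proof}
Write $\rho=\tilde\rho_t$, $\partial_t\Phi_t=V\circ\Phi_t$, and $\partial_t\Psi_t=W\circ\Psi_t$. Differentiating \eqref{PhiPsi} gives $\iota_V\Omega_\rho=\dot\rho_z\,dz$ and $\iota_W\Omega_\rho=-\dot\rho_w\,dw$, so $\iota_{V-W}\Omega_\rho=d\dot\rho$. From $\Phi_t=\Psi_t\circ F_t$ we get $\partial_tF_t=\Psi_t^*(V-W)\circ F_t$, and \eqref{variation} follows. Equation \eqref{geo} says $\ddot\rho+W\dot\rho=0$, that is, $\dot\rho\circ\Psi_t$ is independent of $t$. It is therefore $\xi$.
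\end{proof}

\begin{lem}\label{stationary}
Let $u_t$ be a geodesic in $A(U)$, with initial velocity $\xi$.

(a) If $o\in X$ is a critical point of $\xi$, then it is a critical point of $u_1-u_0$, and $F=\exp\sgrad\xi$ as germs at $o$.

(b) Let $n=1$, and let $B\subset U$ be a coordinate ball centered on $X$, to which a local potential of $\omega_0$ extends and on which $\Omega$ is nondegenerate. Then every critical point $o\in B$ of $\xi$ is a critical point of $u_1-u_0$.
\end{lem}
\begin{proof}
Differentiating \eqref{geo} in $z,w$ shows that $|\partial_t\,d\dot\rho_t(o)|\le C|d\dot\rho_t(o)|$ on any compact interval on which $\Omega_{\rho_t}$ is nondegenerate at $o$. So $d\dot\rho_t(o)=0$ for as long as nondegeneracy lasts. If $o\in X$, it lasts until $t=1$. The maps $F_t$ are then defined near $o$, and (a) follows from Lemma \ref{flow}.

In (b) let $g(t)=\rho_{zw}(o)$, and suppose $g\ne0$ on $[0,t_1)$. On this interval the second derivatives at $o$ of the identity $\ddot\rho\,\rho_{zw}=\dot\rho_z\dot\rho_w$ read
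$$
g\ddot\rho_{zz}=2\dot g\dot\rho_{zz},\qquad g\ddot\rho_{ww}=2\dot g\dot\rho_{ww},\qquad g\ddot g=\dot g^2+\dot\rho_{zz}\dot\rho_{ww}.
$$
Hence $\dot\rho_{zz}$ and $\dot\rho_{ww}$ are constant multiples of $g^2$, and so is $(\log g)^{\cdot\cdot}$. As $g$ is bounded, $\log g$ is bounded, and $g(t_1)\ne0$. Again nondegeneracy lasts until $t=1$.
\end{proof}

\begin{lem}\label{germs}
Fix $\rho_0$ and $o$. Formula \eqref{PhiPsi} is a bijection between holomorphic germs $\rho_1=\rho_0+O(|x-o|^2)$ with $\Omega_{\rho_1}$ nondegenerate, and $\Omega$--symplectic germs $F$ that fix $o$ and have $\det\partial_w(w\circ F)\neq0$. The $2$--jet of $\rho_1$ and $DF(o)$ determine each other. If $o$ is a nondegenerate critical point of $\rho_1-\rho_0$, then $1$ is not an eigenvalue of $DF(o)$.
\end{lem}
\begin{proof}
Given $F$, we must take $\Phi=(z,w\circ F)$ and $\Psi=\Phi\circ F^{-1}$. Then $\Psi$ preserves $w$, and $\Phi_*\Omega=\Psi_*\Omega$. Consequently the form
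$\Phi_*(\partial_z\rho_0\,dz)+\Psi_*(\partial_w\rho_0\,dw)$
is closed, and \eqref{PhiPsi} holds precisely when this form is $d\rho_1$. This proves the first two claims. If $DF(o)v=v$, then $D\Phi(o)v=D\Psi(o)v$. This vector has the $z$ and the $w$ components of $v$, so it is $v$. Linearizing \eqref{PhiPsi}, we see that $v$ is in the kernel of the Hessian of $\rho_1-\rho_0$.
\end{proof}

\begin{lem}\label{generic}
Let $E$ be rich, $u_0,u_1\in E\cap\cH$, and $o\in X$ a critical point of $u_1-u_0$. Let $Q$ be a polynomial in the Taylor coefficients at $o$ of a germ. Assume that either

(a) $Q$ involves only the linear part, and is not identically $0$ on the symplectic group; or

(b) $Q\ne0$ for some $\Omega$--symplectic germ with the same linear part as $F$.

\noindent Then there are arbitrarily small $\eta\in E$, with $d\eta(o)=0$, such that $Q\ne0$ for the map of $(u_0,u_1+\eta)$. In case (b) the linear part can be kept unchanged.
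\end{lem}
\begin{proof}
The algebra $\cA$ realizes all real jets at $o$. Choose $\eta_i\in\cA$ whose jets, of a high order, form a basis of the real jets that are $O(|x-o|^2)$ in case (a), $O(|x-o|^3)$ in case (b). For $\eta=\sum s_i\eta_i$ the value of $Q$ is a rational function of the complex variables $s_i$, regular at $0$. By Lemma \ref{germs} it is not identically $0$; in case (a) we also use that the complex symplectic group is connected. So it cannot vanish for all small real $s_i$.
\end{proof}

\section{Invariant surfaces}

In this section we prove a version, with parameters and on a prescribed domain, of theorems of Lyapunov and Moser \cite{Mo1,Mo2}. Let $L$ be the diagonal matrix with entries $\lambda_1,\dots,\lambda_{2n}\neq0$ in the standard basis $e_j$ of $\bC^{2n}$. Assume $\lambda=\lambda_1=1/\lambda_2>1$ and, if $n\ge2$, that for all $m\in\bZ$
\begin{equation}\label{nonres}
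\lambda^m\ne\lambda_j\quad\text{when }j\ge3,\qquad \lambda^m\lambda_3\ne\lambda_j\quad\text{when }(m,j)\ne(0,3).
\end{equation}
With a bounded convex open neighborhood $\Delta\subset\bC$ of $0$ and $\delta>0$ let
$$
D=\big\{(a,b)\in\bC^2\colon ab\in\Delta,\ \big||a|^2-|b|^2\big|<\delta\big\},
$$
and let $O\subset\bC^{2n}$ be a bounded neighborhood of $\bar D\times\{0\}$. We write $I=ab$. A function $\mu$ on $\Delta$ defines a map $N(a,b)=(\mu(I)a,b/\mu(I))$, which preserves $I$ and $da\wedge db$.

\begin{lem}\label{surface}
With every bounded holomorphic $F\colon O\to\bC^{2n}$ close enough to $L$ one can associate bounded holomorphic maps $\Gamma\colon D\to O$, $\mu\colon\Delta\to\bC$ and, if $n\ge2$, $v\colon D\to\bC^{2n}$, $\alpha\colon\Delta\to\bC$. They depend holomorphically on $F$, and for $F=L$ they are the inclusion, $\lambda$, $e_3$, and $\lambda_3$. The point $o=\Gamma(0)$ is fixed by $F$. If $F$ preserves a holomorphic symplectic form $\Omega$ near $o$, then on $D\cap N^{-1}D$
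\begin{equation}\label{conjugacy}
F\circ\Gamma=\Gamma\circ N,\qquad DF(\Gamma)\,v=\alpha(I)\,v\circ N.
\end{equation}
\end{lem}
\begin{proof}
A holomorphic function on $D$ has \emph{weight} $m$ if $f(\tau a,b/\tau)=\tau^mf(a,b)$ for $|\tau|=1$. The fibers of $I$ in $D$ are annuli when $I\ne0$. Therefore the bounded functions of weight $0$, $1$, $-1$ are $\varphi(I)$, $a\varphi(I)$, $b\varphi(I)$ with $\varphi\in H^\infty(\Delta)$, and the norms are comparable. Let $\cW(D)$ be the Banach algebra of sums $f=\sum f_m$, where $f_m$ has weight $m$ and $\|f\|=\sum\sup_D|f_m|<\infty$. For $\mu\in H^\infty(\Delta)$ near $\lambda$ define operators on $\cW(D)$ by
\begin{equation}\label{ST}
S_\mu f=\sum_{m>0}\mu^{-m}f_m+\sum_{m\le0}f_m,\qquad T_\mu f=\sum_{m>0}f_m+\sum_{m\le0}\mu^mf_m.
\end{equation}
They depend holomorphically on $\mu$, and $(S_\mu f)\circ N=T_\mu f$ on $D\cap N^{-1}D$.

Consider the equation
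\begin{equation}\label{banach}
T_\mu g=F(S_\mu g)+\beta(I)\,b\,e_2
\end{equation}
for $g\in\cW(D)^{2n}$ and $\mu,\beta\in H^\infty(\Delta)$. We require that the weight $1$ part of the first component of $g$ be $\lambda a$, and the weight $-1$ part of the second component be $b$. The composition $F\circ\Gamma\in\cW(D)^{2n}$ depends holomorphically on $F$ and on $\Gamma\in\cW(D)^{2n}$ near the inclusion. To see this, expand $F$ in Taylor series about $(a,b,0)$. The coefficients satisfy Cauchy's estimates in a fixed neighborhood of $\bar D$, so their weight $m$ parts decay exponentially in $|m|$ on $D$.

When $F=L$, a solution of \eqref{banach} is $g=\lambda ae_1+be_2$, $\mu=\lambda$, $\beta=0$. The linearization at this solution multiplies the weight $m$ part of the $j$'th component of $g$ by
$$
1-\lambda_j\lambda^{-m}\quad(m>0),\qquad \lambda^m-\lambda_j\quad(m\le0).
$$
These numbers are bounded away from $0$ and $\infty$, except for $(j,m)=(1,1)$ and $(2,-1)$, the two parts that we have fixed. Variations $\dot\mu,\dot\beta$ contribute $\dot\mu(ae_1-\lambda^{-2}be_2)-\dot\beta be_2$, which fills out the two missing parts of the range. Thus the implicit function theorem solves \eqref{banach} for $F$ near $L$. With $\Gamma=S_\mu g$ we have $\Gamma\circ N=F\circ\Gamma+\beta be_2$, and so $F(o)=o$.

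Next we show that $\beta=0$ if $F^*\Omega=\Omega$. The forms $N^*\Gamma^*\Omega$ and $\Gamma^*\Omega=(F\circ\Gamma)^*\Omega$ have coefficients with the same weight $0$ part. Hence the coefficient of
$$
(F\circ\Gamma+\beta be_2)^*\Omega-(F\circ\Gamma)^*\Omega
$$
has no weight $0$ part. Suppose $\beta=\beta_kI^k+O(I^{k+1})$ with $\beta_k\ne0$. Then this part begins with $(k+1)\beta_kI^k\,\Omega_o(e,e_2)$, where $e=\partial_a(F\circ\Gamma)(0)$. Now $e$ is an eigenvector of $DF(o)$ with eigenvalue $\mu(0)$. So $\Omega_o(e,\cdot)$ is an eigenvector of the transpose, for the simple eigenvalue near $\lambda_2$, and it cannot vanish on $e_2$ when $F$ is close to $L$. This contradiction proves $\beta=0$.

Finally, we solve $\alpha T_\mu h=DF(\Gamma)S_\mu h$ for $h\in\cW(D)^{2n}$ and $\alpha\in H^\infty(\Delta)$, requiring that the weight $0$ part of the third component of $h$ be $1$. The linearization at $F=L$, $h=e_3$, $\alpha=\lambda_3$ has multipliers $\lambda_3-\lambda_j\lambda^{-m}$ for $m>0$ and $\lambda_3\lambda^m-\lambda_j$ for $m\le0$. By \eqref{nonres} only $(j,m)=(3,0)$ is exceptional, and the variation of $\alpha$ makes up for it. We let $v=S_\mu h$.
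\end{proof}

Assume now that $n\ge2$, the $\lambda_j$ are positive and distinct, and $\lambda_4=1/\lambda_3$. Logarithms of $\mu,\alpha$ will be principal. If $F(0)=0$ and $DF(0)=L$, we call the derivative of
$\log\alpha/\log\mu$ at $I=0$
the \emph{twist} of $F$. The equations in the proof above determine the Taylor coefficients of $\Gamma,\mu,v,\alpha$ recursively, so the twist is a polynomial in the Taylor coefficients of $F$. In this form it is defined for all germs with linear part $L$. Passing from $F$ to $F(sx)/s$ multiplies it by $s^2$.

\begin{lem}\label{twist}
If a germ $F$ with linear part $L$ preserves a symplectic form, then so does a germ with linear part $L$ and nonzero twist.
\end{lem}
\begin{proof}
At $0$ the form pairs $e_1$ only with $e_2$, and $e_3$ only with $e_4$. Compose $F$ with $\exp\sgrad(x_1x_2x_3x_4)$. The Taylor series of $F$ first changes in degree three. The cubic that is added vanishes at $(a,b,0)$, and its derivative there in the direction $e_3$ is a nonzero multiple of $ab\,e_3$. Hence $\mu'(0)$ does not change, but $\alpha'(0)$ does. One of the two germs has nonzero twist.
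\end{proof}

\section{Resonant curves}

We keep the assumptions on $L$ that precede Lemma \ref{twist}. Let $\Delta$ be the unit disc, $\delta=1$, and $O$ the ball of radius $2$. Suppose $F$ is close to $L$ and preserves a symplectic form $\Omega$, defined on $O$. Then $x=\Gamma(a,b)+(0,0,y)$ defines holomorphic coordinates $(a,b,y)$ on the ball $B_0=\{|x|<1/2\}$. Choose $r_0>0$, depending only on $\lambda$, so that the bidisc $D_0=\{|a|,|b|<r_0\}$ satisfies $\Gamma(D_0)\subset B_0$, and
$$
(\mu^ta,\mu^{-t}b)\in D\qquad\text{for }(a,b)\in D_0,\ 0\le t\le1.
$$
Fix $I=\var^2$ with $0<|\var|<r_0/(2\lambda)$, and write $\mu,\alpha$ for the numbers $\mu(I),\alpha(I)$. The curve
$$
\gamma(\tau)=\Gamma(\var\tau,\var/\tau),\qquad \tau\in Z=\{1/2<|\tau|<2\lambda\},
$$
satisfies $F(\gamma(\tau))=\gamma(\mu\tau)$ whenever $\tau,\mu\tau\in Z$.

Let $K\ge2$ be an integer and $\cP$ the space of $K$--jets of functions at a point of $\bC^{2n}$; translation identifies the spaces at different points. Let $\cW$ be the space of absolutely convergent Fourier series $\phi=\sum\phi_m\tau^m$ on $|\tau|=1$, with values in $\cP$. Formulas \eqref{ST} define $S_\mu,T_\mu$ on $\cW$. The function $S_\mu\phi$ extends continuously to $1\le|\tau|\le|\mu|$, holomorphically to the interior, and $T_\mu\phi(\tau)=S_\mu\phi(\mu\tau)$. Let $M(\tau)\colon\cP\to\cP$ be pullback by $F$, from jets at $\gamma(\mu\tau)$ to jets at $\gamma(\tau)$, and
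$$
R=MT_\mu-S_\mu\colon\cW\to\cW.
$$

This is a Fredholm operator. Indeed, if $\Pi_+,\Pi_-$ project on the frequencies $m>0$ and $m\le0$, then $R$ differs from $M\Pi_+-\Pi_-$ by a compact operator. Since $M^{\pm1}$ are holomorphic near the circle, they commute with $\Pi_\pm$ modulo compact operators, and $M^{-1}\Pi_+-\Pi_-$ is a parametrix.

If $f$ is holomorphic near the image of the unit circle, let $jf\in\cW$ be its $K$--jet along $\gamma$. If $f$ is holomorphic near $\gamma(Z)$, then there is a unique $[f]\in\cW$ with $S_\mu[f]=jf$, and
\begin{equation}\label{cobound}
R[f]=j(f\circ F)-jf.
\end{equation}

\begin{lem}\label{melnikov}
Let $\xi$ be holomorphic on $O$, $d\xi(o)=0$, and $Y=\sgrad\xi$. Assume that $DY(o)$ has real eigenvalues and that $F=\exp Y$ as germs at $o$. Assume also that
\begin{equation}\label{resonance}
K\log\alpha+m\log\mu=2\pi i\qquad\text{for some }m\in\bZ.
\end{equation}
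Then $R[\xi]=0$, and there is a continuous linear form $\Lambda$ on $\cW$ with these properties:

(a) $\Lambda\circ R=0$;

(b) there is a $\kappa\ne0$ such that $\Lambda(jYf)=\kappa\Lambda(jf)$ for all $f$ holomorphic near $\gamma(Z)$;

(c) $\Lambda(jf)\ne0$ for some $f$ holomorphic on $B_0$.
\end{lem}
\begin{proof}
First we show that $Y$ is tangent to $\gamma$. Near $0$ both $Y\circ\Gamma$ and $V_0=(a\partial_a-b\partial_b)\Gamma$ solve
$$
DF(\Gamma)V=V\circ N.
$$
The vectors $e'=\partial_a\Gamma(0)$ and $e''=\partial_b\Gamma(0)$ are eigenvectors of $DF(o)$, with eigenvalues $\mu(0)^{\pm1}$. Complete them to an eigenbasis. By \eqref{nonres}, the lowest order term of a nonzero solution $V$ has the form $(ab)^k(c'ae'+c''be'')$. Since $V_0=ae'-be''+\ldots$, there is a germ $\varphi$ such that the $e'$ component of $V=Y\circ\Gamma-\varphi(ab)V_0$ has no weight $1$ part. If this solution $V$ is not $0$, it begins with $c''(ab)^kbe''$, $c''\neq0$.

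On the other hand $\xi\circ\Gamma$ is $N$--invariant, so it has weight $0$. Thus $d\xi(V_0)=0$, and $d\xi(V)=0$. The lowest order term in this equation says that the Hessian of $\xi$ vanishes on $(e',e'')$. But its value is $\Omega_o(DY(o)e',e'')=\log\mu(0)\,\Omega_o(e',e'')\ne0$. Therefore $V=0$. Comparing $\exp Y=F$ with \eqref{conjugacy} gives $e^\varphi=\mu$. Since $\varphi(0)$ is an eigenvalue of $DY(o)$, it is real, and $\varphi=\log\mu$. By analytic continuation
$$
Y\circ\Gamma=\log\mu(ab)\,(a\partial_a-b\partial_b)\Gamma\qquad\text{on }D.
$$
It follows that $\exp Y$ is defined near $\Gamma(D_0)$, and it agrees there with $F$ by the identity theorem. In particular $\xi\circ F=\xi$ there, and $R[\xi]=0$ by \eqref{cobound}.

Let $\nu=\log\mu(I)$ and $t_0=2\pi i/\nu$. The map $t\mapsto\gamma(e^{\nu t})$ is a trajectory of $Y$, of period $t_0$, defined in the strip $\{t\in\bC\colon e^{\nu t}\in Z\}$. For $t$ in this strip the flow $G_t=\exp tY$ is a holomorphic germ at $\gamma(1)$. We have $G_{t+t_0}=G_t\circ G_{t_0}$, and $G_{t+1}=F\circ G_t$ when $t+1$ is also in the strip. By \eqref{conjugacy} the function $p(t)=(DG_t)^{-1}v(\var e^{\nu t},\var e^{-\nu t})$ satisfies
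$$
p(t+1)=\alpha^{-1}p(t),\qquad p(t+t_0)=(DG_{t_0})^{-1}p(t).
$$
The first relation extends $p$ to an entire function, with an expansion $p(t)=\sum_{l\in\bZ}p_le^{-\theta_lt}$, where $\theta_l=\log\alpha+2\pi il$. The second gives $DG_{t_0}p_l=e^{\theta_lt_0}p_l$. Choose $l$ with $p_l\ne0$, and let
$$
\kappa=K\theta_l+m\nu=2\pi i(1+Kl).
$$
Then $e^\kappa=1$, and $\kappa\ne0$ because $K\ge2$. Moreover, $e^{\kappa t_0}=(e^{\theta_lt_0})^K$ is an eigenvalue of $G_{t_0}^*$ on $K$--jets at $\gamma(1)$.

Let $k\le K$ be the least integer for which $e^{\kappa t_0}$ is an eigenvalue on $k$--jets. Since $|e^{\kappa t_0}|\ne1$, we have $k\ge1$. Take a nonzero linear form $\ell$ on $k$--jets with $\ell\circ G_{t_0}^*=e^{\kappa t_0}\ell$, and define
$$
\Lambda(\phi)=\int_0^{t_0}e^{-\kappa t}\,\ell\big(G_t^*\phi(e^{\nu t})\big)\,dt.
$$
The integral is along the segment, on which $|e^{\nu t}|=1$, and $\phi(\tau)$ is viewed as a jet at $\gamma(\tau)$. The integrand has period $t_0$.

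With $\chi(t)=e^{-\kappa t}\ell\big(G_t^*S_\mu\phi(e^{\nu t})\big)$ we have $\Lambda(R\phi)=\int_0^{t_0}\big(\chi(t+1)-\chi(t)\big)dt$. This vanishes by Cauchy's theorem and periodicity, which proves (a). Since $G_t^*Yf=\partial_tG_t^*f$, integration by parts gives (b).

To prove (c), let $\cI$ be the ideal of the invariant surface $y=0$. On this surface $G_{t_0}$ fixes $\gamma$ pointwise and preserves $ab$, so both its eigenvalues tangent to the surface are $1$. Hence the eigenvalues of $G_{t_0}^*$ on $k$--jets modulo $\cI^k$ are products of at most $k-1$ eigenvalues of $DG_{t_0}$. By the minimality of $k$, none of them is $e^{\kappa t_0}$. Therefore $\ell$ does not vanish on $\cI^k$, and for some multiindex $J$ with $|J|=k$ the periodic function $e^{-\kappa t}\ell(G_t^*y^J)$ is not identically $0$. Up to nonzero factors, its Fourier coefficients are the numbers $\Lambda(jf)$, where $f=a^ry^J$ or $b^ry^J$, $r\ge0$. One of these is not $0$.
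\end{proof}

\section{The proof of Theorem \ref{main}}

A real analytic geodesic is a geodesic in $A(U_k)$ for some $k$, so the second claim of the theorem follows from the first. Suppose the first claim fails. Then the set $\cG$ of pairs $p=(u_0,u_1)$ that are joined by a geodesic in $E'$ is dense in a nonempty open $\cU\subset(E\cap\cH)^2$. We shall repeatedly shrink $\cU$. Note that the elements of $E$ and $E'$ all extend to one and the same tube.

Finitely many elements of $\cA$ have differentials that span all cotangent spaces. By Sard's theorem we can therefore assume that $u_1-u_0$ is a Morse function for all $p\in\cU$, with critical points $o_1(p),\dots,o_r(p)$ that depend continuously on $p$. Let $p\in\cG\cap\cU$, and let $\xi$ be the initial velocity of a corresponding geodesic. By Lemma \ref{stationary} each critical point of $\xi$ is one of the $o_i(p)$, and $F=\exp\sgrad\xi$ there. By Lemma \ref{germs} the critical point is nondegenerate, so $\xi$ is a Morse function, too.

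If $n=1$, the genus of $X$ is positive and $\xi$ has a saddle point. There the linear part of $\sgrad\xi$ has imaginary eigenvalues. If $n\ge2$, we take a minimum point of $\xi$ instead, where the eigenvalues are real. A finite union of nowhere dense sets is nowhere dense. So, after shrinking $\cG$ and $\cU$, we can assume that $\cG$ is dense in $\cU$, and that for all $p\in\cG$ the chosen point is $o(p)=o_i(p)$, with a fixed $i$. Write $F_p$ for the map of $p$ near $o(p)$, and call the eigenvalues of $DF_p(o(p))$ the multipliers. By continuity, for all $p\in\cU$ the multipliers are on the unit circle if $n=1$, and positive if $n\ge2$.

\begin{proof}[The case $n=1$]
By Lemma \ref{generic}(a) the sum of the multipliers is not locally constant. Hence there is a $p_*\in\cU$ whose multipliers are primitive $q$'th roots of unity, with some $q\ge3$. We can also arrange that $o(p_*)$ is an isolated fixed point of $F_{p_*}^q$. To see this, take Darboux coordinates $a,b$ in which the linear part $L$ is diagonal, and consider $\tilde F=L\circ\exp\sgrad(a^q+b^q)$. The two factors commute, so the components of $\tilde F^q-\id$ begin with nonzero multiples of $b^{q-1}$ and $a^{q-1}$. They generate an ideal of colength $d=(q-1)^2$. By Nakayama's lemma, having colength $\le d$ is a rank condition on $d$--jets, and is guaranteed by the nonvanishing of a minor. Lemma \ref{generic}(b) applies to this minor.

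Since $DF_{p_*}^q(o(p_*))$ is the identity, the fixed point has multiplicity at least $2$. Choose a small ball $B\subset X\times\bar X$ about it. For all $p$ near $p_*$, the map $F_p^q$ has finitely many fixed points in $B$, of total multiplicity at least $2$, while $o(p)$ is the only critical point of $u_1-u_0$ in $B$. The condition that $o(p)$ be a simple fixed point of $F_p^q$ is open, and by Lemma \ref{generic}(a) it is dense. So some $p\in\cG$ near $p_*$ satisfies it. Then $F_p^q$ has an isolated fixed point $x\in B$ other than $o(p)$.

As $B$ is small, the identity theorem shows that $F_p^q$ preserves $\xi$ and $\Omega$ on $B$. Thus it commutes with the local flow of $\sgrad\xi$, and this flow must fix the isolated fixed point $x$. In other words $d\xi(x)=0$. By Lemma \ref{stationary}(b), $x$ is a critical point of $u_1-u_0$, a contradiction.
\end{proof}

\begin{proof}[The case $n\ge2$]
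By Lemma \ref{generic}(a) there is a $p_*\in\cU$ whose multipliers are distinct, and none is a product of two multipliers. Label them so that $\lambda=\lambda_1$ is the largest, $\lambda_2=1/\lambda_1$, and $\lambda_4=1/\lambda_3$. Then \eqref{nonres} holds. Choose coordinates centered at $o(p_*)$ in which $DF_{p_*}(0)=L$. By Lemmas \ref{twist} and \ref{generic}(b) we can assume that the twist of $F_{p_*}$ is not $0$.

After a dilation of the coordinates, $F_{p_*}$ is as close to $L$ on $O$ as we like. We can also assume that $\Omega$ is nondegenerate on $O$, that $\Psi$ is biholomorphic there, and that the elements of $E,E'$ are holomorphic on $O\cup\Psi(O)$. Shrink $\cU$ about $p_*$ so that all this persists. Lemma \ref{surface} provides $\Gamma_p,\mu_p,v_p,\alpha_p$, real analytic in $p\in\cU$, and $\Gamma_p(0)=o(p)$.

Choose $2n$ elements of $\cA$ that form coordinates near $o(p_*)$. Let $B_1$ be a polydisc in these coordinates, centered at $o(p_*)$, so small that $B_1\subset\Psi_p(B_0)$ for all $p$ near $p_*$. Complex linear combinations of elements of $\cA$ approximate any holomorphic function on $B_1$ locally uniformly.

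Let $r=\log\alpha_{p_*}/\log\mu_{p_*}$, so that $r(0)$ is real and $r'(0)\ne0$. Let $m$ be the integer nearest to $-Kr(0)$. As $K\to\infty$,
$$
\frac{K\log\alpha_{p_*}+m\log\mu_{p_*}-2\pi i}{K\log\mu_{p_*}}\longrightarrow r-r(0)
$$
uniformly on $\Delta$. By Hurwitz's theorem, for large $K$ equation \eqref{resonance} has a simple root $I$, which tends to $0$ as $K\to\infty$. This root is not $0$, since at $0$ the left hand side of \eqref{resonance} is real. Fix $K$ so large that Section 4 applies to $I$, and the closure of $\Psi_{p_*}(\gamma(Z))$ is in $B_1$. Shrinking $\cU$ once more, we obtain a root $I(p)$ with the same properties, real analytic in $p\in\cU$. With it we obtain curves $\gamma_p$ and a real analytic family of Fredholm operators $R_p$ on $\cW$.

The function $\dim\Ker R_p$ is upper semicontinuous, so it is constant on the open set where it is minimal. This set contains a $p=(u_0,u_1)\in\cG$. Let $\xi$ be the corresponding initial velocity, $Y=\sgrad\xi$, and $\Lambda$ the form of Lemma \ref{melnikov}.

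Take any $\eta\in E$, and consider the pairs $(u_0,u_1+s\eta)$ with small real $s$. We denote their data by $F_s,\gamma_s,R_s$, etc. The Lyapunov--Schmidt reduction of $R_s$ is a family of linear maps from $\Ker R_0$ to the cokernel of $R_0$. It vanishes identically, because $\dim\Ker R_s$ is constant. So does its derivative, which means that $\dot R=\partial_sR_s|_{s=0}$ maps $\Ker R_0$ into the range of $R_0$. In particular $\Lambda(\dot R[\xi])=0$.

Keeping $\xi$ fixed, differentiate at $s=0$ the identity \eqref{cobound} along $\gamma_s$,
$$
R_s[\xi]_s=j_s(\xi\circ F_s-\xi).
$$
Near $\gamma_0$ we have $\xi\circ F_0=\xi$. If $f=\eta\circ\Psi_p$, then $(\sgrad f)\xi=-Yf$, and \eqref{variation} gives
$$
\dot R[\xi]+R_0\,\partial_s[\xi]_s\big|_{s=0}=-j\big((Yf)\circ F_0\big)=-jYf-R_0[Yf].
$$
Apply $\Lambda$. By Lemma \ref{melnikov}(a) and (b) we find $\Lambda\big(j(\eta\circ\Psi_p)\big)=0$. This holds for all $\eta\in E$, hence by approximation for all $\eta$ holomorphic on $B_1$. Since $B_1\subset\Psi_p(B_0)$, it follows that $\Lambda(jf)=0$ for all $f$ holomorphic on $B_0$. This contradicts Lemma \ref{melnikov}(c), and Theorem \ref{main} is proved.
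\end{proof}

\section{The proof of Theorem \ref{sphere}}

Let the closure of $U$ be disjoint from the curve $1+zw=0$. Then $u^\lambda\in A(U)$ for $\lambda$ near $1$, and $u^\lambda\to0$ as $\lambda\to1$. For the pair $(0,u^\lambda)$ we have $\rho_0=\log(1+zw)$ and $\rho_1=\log(1+\lambda zw)$, so \eqref{PhiPsi} gives $F(z,w)=(\lambda z,w/\lambda)$. We use two charts, $(a,b)=(z,w)$ and $(a,b)=(1/w,1/z)$. In both $F$ is the linear map $L(a,b)=(\lambda a,b/\lambda)$, and $c(a,b)=(\bar b,\bar a)$. The transition between the charts commutes with $(a,b)\mapsto(\tau a,b/\tau)$.

Let $\Delta$ be a thin convex neighborhood of $[0,2]$ and $\delta$ small. Then $D$ is a small neighborhood of the disc $\{b=\bar a,\ |a|^2\le2\}$, and in both charts we can choose $O\Subset U$. These domains, as well as the smaller domains and tubes below, are independent of $\lambda$. First we take $\lambda>1$ close to $1$, and then $(u_0,u_1)$ close to $(0,u^\lambda)$, how close depending on $\lambda$. The map $F$ of $(u_0,u_1)$ is then defined on $O$ and close to $L$.

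In either chart Lemma \ref{surface} provides $\Gamma$ and $\mu$. On a slightly smaller domain than $D$ the map $\Gamma$ is biholomorphic and close to the identity. On its image define
\begin{equation}\label{field}
Y=\Gamma_*\big(\log\mu(ab)\,(a\partial_a-b\partial_b)\big).
\end{equation}
By \eqref{conjugacy}, $\exp Y=F$ near $\Gamma(0)$. The coefficient of $\Gamma^*\Omega$ is $N$--invariant, hence a function of $ab$, and therefore $\iota_Y\Omega$ is closed.

The field \eqref{field} does not depend on the choice of $\Gamma$, in the following sense. Let $\Gamma',\mu'$ be another solution of $F\circ\Gamma'=\Gamma'\circ N'$, close to the identity and to $\lambda$, on a fixed neighborhood of the equator $\{b=\bar a,\ |a|=1\}$. On a smaller neighborhood, invariant under $(\tau a,b/\tau)$ for $|\tau|=1$, the map $\Theta=(\Theta_1,\Theta_2)=\Gamma^{-1}\circ\Gamma'$ satisfies $\Theta\circ N'=N\circ\Theta$. Composition with $N'$ multiplies functions of weight $m$ by $(\mu')^m$. Hence the invariant function $\Theta_1\Theta_2$ has weight $0$, and so has $\tilde\mu=\mu(\Theta_1\Theta_2)$. The equation $\Theta_1\circ N'=\tilde\mu\Theta_1$ then shows that the weight $m$ part of $\Theta_1$ is annihilated by $(\mu')^m-\tilde\mu$. Both $\mu'$ and $\tilde\mu$ are close to $\lambda$, so $\Theta_1$ has weight $1$, $\tilde\mu=\mu'$, and $\Theta_2$ has weight $-1$. Thus $\Gamma,\mu$ and $\Gamma',\mu'$ define the same field near the equator.

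This has two consequences. First, the fields from the two charts match, and define a field $Y$ on a simply connected tube. So $Y=\sgrad\xi$ with a holomorphic $\xi$. Second, since $cFc=F^{-1}$, we can take $\Gamma'=c\Gamma c$ and $\mu'(I)=\overline{\mu(\bar I)}$. For real $t$ the field that $\Gamma'$ defines has the flow $c\circ\exp(-tY)\circ c$. As $c^*\Omega=-\bar\Omega$, this field is $\sgrad\overline{\xi\circ c}$. Therefore $\xi-\overline{\xi\circ c}$ is constant. If we normalize $\xi$ to vanish at some point of $X$, it is real on $X$. By \eqref{field} its norm in $A(U_1)$ is $O(\lambda-1)$, where $U_1\subset U$ is a fixed tube.

Equation \eqref{geo} is of Cauchy--Kovalevskaya type, and is invariant under rescaling of $t$. The domain of existence in the Cauchy--Kovalevskaya theorem depends only on bounds for the data. Hence there is a tube $U'$ with the following property. If $u_0$ and $\xi$ are small in $A(U_1)$, then the solution $\tilde u_t$ of \eqref{geo} with initial value $u_0$ and initial velocity $\xi$ is holomorphic and uniformly small on $\{t\in\bC\colon|t|<2\}\times U'$. In particular $\tilde u_t$, $0\le t\le1$, is a geodesic in $A(U')$.

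By Lemma \ref{flow}, near the origin of the first chart the pair $(u_0,\tilde u_1)$ has the map $\exp Y=F$, the same as the pair $(u_0,u_1)$. The two pairs then also have the same $\Phi=(z,w\circ F)$. By \eqref{PhiPsi}, $\partial_z(u_1-\tilde u_1)=0$ on an open set. As $u_1-\tilde u_1$ is real and analytic, it is a constant $C$. The curve $\tilde u_t+Ct$ is a geodesic in $A(U')$ from $u_0$ to $u_1$, and the proof is complete.\qed

\begin{thebibliography}{BCKR}
\bibitem[A]{A} V. I. Arnold, Bifurcations of invariant manifolds of differential equations and normal forms of neighborhoods of elliptic curves, Funct. Anal. Appl. 10 (1976), 249--259.

\bibitem[BCKR]{BCKR} B. Berndtsson, D. Cordero--Erausquin, B. Klartag, Y. A. Rubinstein, Complex Legendre duality, arXiv:1608.05541.

\bibitem[Ch]{Ch} X. X. Chen, The space of K\"ahler metrics, J. Differential Geom. 56 (2000), 189--234.

\bibitem[CFH]{CFH} X. X. Chen, M. Feldman, J. Hu, Geodesic convexity of small neighborhood in the space of K\"ahler potentials, J. Funct. Anal. 279 (2020), 108603.

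\bibitem[CTW]{CTW} J. Chu, V. Tosatti, B. Weinkove, On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics, Ann. PDE 3 (2017), Paper No. 15.

\bibitem[Da]{Da} T. Darvas, Morse theory and geodesics in the space of K\"ahler metrics, arXiv:1207.4465.

\bibitem[DZ]{DZ} A. Deleporte, S. Zelditch, Real-analytic geodesics in the Mabuchi space of K\"ahler metrics and quantization, arXiv:2210.00763.

\bibitem[Do]{Do} S. K. Donaldson, Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics, Amer. Math. Soc. Transl. Ser. 2, 196 (1999), 13--33.

\bibitem[Hu]{Hu} J. Hu, An obstacle for higher regularity of geodesics in the space of K\"ahler potentials, arXiv:1808.03498.

\bibitem[L]{L} L. Lempert, On complex Legendre duality, arXiv:1703.01811.

\bibitem[LV]{LV} L. Lempert, L. Vivas, Geodesics in the space of K\"ahler metrics, Duke Math. J. 162 (2013), 1369--1381.

\bibitem[Ma]{Ma} T. Mabuchi, Some symplectic geometry on compact K\"ahler manifolds I, Osaka J. Math. 24 (1987), 227--252.

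\bibitem[Mo1]{Mo1} J. Moser, The analytic invariants of an area-preserving mapping near a hyperbolic fixed point, Comm. Pure Appl. Math. 9 (1956), 673--692.

\bibitem[Mo2]{Mo2} J. Moser, On the generalization of a theorem of A. Liapounoff, Comm. Pure Appl. Math. 11 (1958), 257--271.

\bibitem[P]{P} H. Poincar\'e, Les m\'ethodes nouvelles de la m\'ecanique c\'eleste I, Gauthier--Villars, Paris, 1892.

\bibitem[Se]{Se} S. Semmes, Complex Monge--Amp\`ere and symplectic manifolds, Amer. J. Math. 114 (1992), 495--550.
\end{thebibliography}
\end{document}
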